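\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\res}{\mathord{\upharpoonright}}

\begin{document}

\title[Products that are not cellular-Lindel\"of]{A short construction of a
product that is not cellular-Lindel\"of}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short ZFC proof of the theorem of Dow and Stephenson that a
Lindel\"of space and a hereditarily Lindel\"of space, both Tychonoff, can have
a product that is not cellular-Lindel\"of. The proof starts from an arbitrary
L-space.
\end{abstract}
\maketitle

\section{Introduction}

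We work in ZFC, and spaces are Hausdorff. A space has {\it countable spread} if
it has no uncountable discrete subspace; hereditarily Lindel\"of spaces have
this property. An {\it L-space} is a regular hereditarily Lindel\"of space that
is not separable. A {\it cellular family} is a family of pairwise disjoint
nonempty open sets.

Following A.~Bella and S.~Spadaro \cite{BS}, a space is called
{\it cellular-Lindel\"of} if for each of its cellular families some Lindel\"of
subspace meets every member of the family. Lindel\"of spaces are clearly
cellular-Lindel\"of. W.~Xuan and Y.~Song \cite{XS} proved that the property
survives multiplication by a separable space, and they asserted the same for
spaces of countable spread. A.~Dow and R.M.~Stephenson, Jr.\ refuted that
assertion.

\begin{Theorem}[\cite{DS}]\label{main}
There are Tychonoff spaces $X$ and $Y$ such that $X$ is Lindel\"of, $Y$ is
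hereditarily Lindel\"of, and $X\times Y$ is not cellular-Lindel\"of.
\end{Theorem}

Their proof goes inside the construction behind the next theorem, which is due
to J.T.~Moore.

\begin{Theorem}[\cite{Mo}]\label{moore}
There is an L-space.
\end{Theorem}

They design a special C-sequence, compute lower traces and oscillations for it,
and adapt a lemma of Y.~Peng and L.~Wu \cite{PW}. This yields two subspaces of
Moore's space whose product has no dense Lindel\"of subspace. They then replace
one factor by its Alexandroff double.

The proof given here needs only the statement of Theorem~\ref{moore}, which any
regular example implies. The isolated points of our $X$ are the countable
one-to-one sequences in $Y$. A set that meets every member of a certain cellular
family names a new point of $Y$ for each such sequence, and following these
choices for $\omega_1$ steps produces a closed discrete subset of it.

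The ingredients have earlier sources. The use of a Bernstein set to obtain a
Lindel\"of space and a closed discrete diagonal is E.~Michael's \cite{Mi}; see
\cite{DTZ} for a more general form. Cellular families made of isolated points
times open sets are used in \cite[Theorem 3.2]{DS}. Following a function along a
branch of the tree of all sequences is a familiar diagonalization, found for
example in Shelah's black box arguments.

Sections 2 and 3 contain the whole proof of Theorem~\ref{main}. Section 4 is an
independent supplement. It gives a short proof, valid for any C-sequence, of the
other conclusion of \cite{DS} mentioned above: a product of two L-spaces need
not have a dense Lindel\"of subspace.

\section{Choosing the factor of countable spread}

Let us first see why an L-space is needed. Suppose that $X$ is
cellular-Lindel\"of, $Y$ is regular and of countable spread, and $X\times Y$ is
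not cellular-Lindel\"of. Then $Y$ is not separable, by the theorem of Xuan and
Song. By a theorem of \v Sapirovski\u\i\ it has a dense hereditarily Lindel\"of
subspace (see \cite[Theorems 1.3 and 3.1]{DS} for both results), and that
subspace is an L-space.

In the other direction, any L-space can be adjusted to serve as $Y$. Let $C$ be
the Cantor set, and recall that $C$ has only countably many clopen subsets. Fix
a Bernstein set $B\subset C$. Thus $B$ is uncountable, and every compact subset
of $B$ is countable.

\begin{Lemma}\label{Y}
There is an L-space $Y$ whose underlying set is contained in $B$ and whose
topology is finer than the one it inherits from $C$.
\end{Lemma}

\begin{proof}
In any L-space choose points $y_\alpha$, $\alpha<\omega_1$, each outside the
closure of the earlier ones. They form an L-space $E$ of cardinality $\aleph_1$,
whose points we identify with points of $B$. Let $Y$ be the same set, with the
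base of all $U\cap I$, where $U$ is open in $E$ and $I$ is clopen in $C$. Then
$Y$ is regular, being a copy of the diagonal in $E\times C$, and it is not
separable, since $E$ is not.

Split any family of basic sets $U\cap I$ into countably many parts according to
the value of $I$. As $E$ is hereditarily Lindel\"of, each part has a countable
subfamily with the same union. Hence $Y$ is hereditarily Lindel\"of.
\end{proof}

\section{A ZFC counterexample}

In this section $Y$ is any nonseparable space whose underlying set is contained
in $B$ and whose topology is finer than the one it inherits from $C$. The
letters $I$ and $J$ denote clopen subsets of $C$.

Let $T$ be the set of all one-to-one functions from countable ordinals into $Y$,
and let $G$ be the set of all one-to-one functions from $\omega_1$ into $Y$.
Since $Y$ is uncountable, every $t\in T$ extends to some $g\in G$. Form the
disjoint union
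\[
X=T\ \cup\ \bigl(G\times(C\setminus Y)\bigr)\ \cup\ \{\infty\},
\]
and for $g\in G$ put
\[
[g,I]=\{g\res\alpha:\alpha<\omega_1,\ g(\alpha)\in I\}\ \cup\
\bigl(\{g\}\times(I\setminus Y)\bigr),\qquad [g]=[g,C].
\]
If $g\neq h$, then $[g]\cap[h]$ consists of the common initial segments of $g$
and $h$, so it is countable.

Topologize $X$ by taking as a subbase the sets $\{t\}$ for $t\in T$, the sets
$[g,I]$, and the complements of all these. The subbasic sets are clopen and
separate points. So $X$ is zero-dimensional and Hausdorff, and hence Tychonoff.

\begin{Claim}\label{lind}
The space $X$ is Lindel\"of.
\end{Claim}

\begin{proof}
Each subbasic neighborhood of $\infty$ contains $X\setminus[g]$ for some $g$.
So the complement of any neighborhood of $\infty$ lies in finitely many sets
$[g]$, and it is enough to show that each $[g]$ is Lindel\"of.

Fix $g$, and let $z\in C\setminus Y$. Every neighborhood of $(g,z)$ contains all
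but countably many points of $[g,I]$ for some $I\ni z$. It suffices to check
this for subbasic neighborhoods. For $[g,J]$ take $I=J$; for $X\setminus[g,J]$
take $I=C\setminus J$; and for $X\setminus\{t\}$, or $X\setminus[h,J]$ with
$h\neq g$, take $I=C$.

Now let $\mathcal U$ be a cover of $[g]$ by open subsets of $X$. For each
$z\in C\setminus Y$ choose $I_z\ni z$ so that some member of $\mathcal U$
contains all but countably many points of $[g,I_z]$. Only countably many of the
$I_z$ are distinct, so countably many members of $\mathcal U$ cover
$\bigcup_z[g,I_z]$. The remaining points of $[g]$ are the $g\res\alpha$ for
which $g(\alpha)$ lies in $K=C\setminus\bigcup_z I_z$. The set $K$ is compact in
$C$ and contained in $B$, so it is countable. As $g$ is one-to-one, only
countably many points remain.
\end{proof}

\begin{Claim}\label{disc}
For each $g\in G$, the set $D_g=\{(g\res\alpha,g(\alpha)):\alpha<\omega_1\}$ is
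closed and discrete in $X\times Y$.
\end{Claim}

\begin{proof}
Let $(x,y)\in X\times Y$. If $x\in T$, the neighborhood $\{x\}\times Y$ contains
at most one point of $D_g$. If $x\notin[g]$, the neighborhood
$(X\setminus[g])\times Y$ misses $D_g$. Otherwise $x=(g,z)$ with $z\notin Y$, so
we can choose $I$ containing $z$ but not $y$. Then $[g,I]\times(Y\setminus I)$
is a neighborhood of $(x,y)$ that misses $D_g$.
\end{proof}

\begin{Theorem}\label{notcl}
The product $X\times Y$ is not cellular-Lindel\"of.
\end{Theorem}

\begin{proof}
Since $Y$ is not separable, the sets
\[
\{t\}\times\bigl(Y\setminus\operatorname{cl}_Y(\ran t)\bigr),\qquad t\in T,
\]
are nonempty, so they form a cellular family. Suppose that $L\subset X\times Y$
meets all of them. For each $t\in T$ choose $f(t)\in Y\setminus\ran t$ with
$(t,f(t))\in L$. The recursion $g(\alpha)=f(g\res\alpha)$ defines a one-to-one
function $g:\omega_1\to Y$, and $D_g\subset L$. By Claim~\ref{disc}, $L$ has an
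uncountable closed discrete subset, so it is not Lindel\"of.
\end{proof}

Take $Y$ from Lemma~\ref{Y}; being regular and Lindel\"of, it is Tychonoff.
Claim~\ref{lind} and Theorem~\ref{notcl} now give Theorem~\ref{main}.

\begin{Remark}
If $Y$ need only be Hausdorff, Theorem~\ref{moore} can be omitted too. Let $Y$
be $B$ with the base of all sets $(I\cap B)\setminus A$, where $A$ is countable.
This space is hereditarily Lindel\"of, and it is not separable because its
countable subsets are closed.
\end{Remark}

\section{Products with no dense Lindel\"of subspace}

The space $X$ above has cardinality $2^{\aleph_1}$. By using more of Moore's
work we can also recover examples of the form found in \cite{DS}, where both
factors have cardinality $\aleph_1$. Theorem 5.7 of that paper concerns two
subspaces of Moore's space for a special C-sequence. We instead allow any
C-sequence and change the constant tails of the points in one factor.

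Let $\osc$ be the integer-valued oscillation function of \cite{Mo}. Let
$z_\xi$, $\xi<\omega_1$, be rationally independent points of the unit circle
$\mathbb T$; in particular, none is a root of unity. For $\xi<\beta<\omega_1$
put $o(\xi,\beta)=z_\xi^{\osc(\xi,\beta)+1}$. A $k$-element set $a$ of ordinals
is listed increasingly as $a(0),\dots,a(k-1)$. We need Moore's coloring theorem
in the following form (see also \cite[Proposition 2.4]{RZ}).

\begin{Fact}[{\cite[Section 5]{Mo}}]\label{color}
Let $\mathcal A$ be an uncountable family of pairwise disjoint $k$-element
subsets of $\omega_1$, let $S\subset\omega_1$ be uncountable, and let
$U_0,\dots,U_{k-1}$ be nonempty open subsets of $\mathbb T$. Then there are
$a\in\mathcal A$ and $\beta\in S$ with $\max a<\beta$ and $o(a(m),\beta)\in U_m$
for all $m<k$.
\end{Fact}

We also need an observation of D.~Repov\v s and L.~Zdomskyy
\cite[Lemma 3.2]{RZ}. Their argument is recalled at the end of the section.

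\begin{Lemma}\label{bdd}
For all $\beta,\gamma<\omega_1$, the differences
$\osc(\xi,\beta)-\osc(\xi,\gamma)$, $\xi<\min\{\beta,\gamma\}$, are bounded.
\end{Lemma}

For $s\in\{1,-1\}$ let
$W^s=\{w^s_\beta:\beta<\omega_1\}\subset\mathbb T^{\omega_1}$, where
\[
w^s_\beta(\xi)=\begin{cases}o(\xi,\beta)&\text{if }\xi<\beta,\\
s&\text{if }\xi\geq\beta.\end{cases}
\]
Thus $W^1$ is Moore's space, and Moore's reasoning applies equally to $W^{-1}$.

\begin{Claim}\label{hl}
Each $W^s$ is hereditarily Lindel\"of.
\end{Claim}

\begin{proof}
If not, there are increasing ordinals $\beta_i$, $i<\omega_1$, and basic open
sets $V_i\ni w^s_{\beta_i}$ such that $w^s_{\beta_j}\notin V_i$ whenever $i<j$.
We may assume that $V_i$ restricts a finite set $F_i\ni\beta_i$ of coordinates
to members of a fixed countable base of $\mathbb T$. Pass to an uncountable
subsequence for which the $F_i$ form a $\Delta$-system with root $R$, the
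restrictions on $R$ are the same for all $i$, and the sets $a_i=F_i\setminus R$
contain $\beta_i$ and have the same size $k$. We may also arrange that $V_i$
restricts the coordinate $a_i(m)$ to a set $U_m$ that does not depend on $i$.

Fact~\ref{color} gives $i$ and $j$ with $\max a_i<\beta_j$ and
$w^s_{\beta_j}(a_i(m))\in U_m$ for all $m<k$. Then $i<j$, because
$\beta_i\in a_i$. The point $w^s_{\beta_j}\in V_j$ also obeys the restrictions
on $R$, so it lies in $V_i$. This is a contradiction.
\end{proof}

Note that $w^s_\beta(\alpha)=s$ if and only if $\beta\leq\alpha$. Hence
countable subsets of $W^s$ have countable closures. By Claim~\ref{hl}, the union
of all countable open subsets of $W^s$ is countable. Remove this union from
$W^1$ and from $W^{-1}$, and call the resulting spaces $P$ and $Q$. They are
L-spaces in which every nonempty open set is uncountable, and therefore
nonseparable. For each $\alpha<\omega_1$, the set
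\[
O_\alpha=\{(w^1_\beta,w^{-1}_\gamma)\in P\times Q:\beta,\gamma>\alpha\}
\]
is nonempty and open in $P\times Q$.

\begin{Theorem}\label{dense}
No Lindel\"of subspace of $P\times Q$ meets every $O_\alpha$. In particular,
$P\times Q$ has no dense Lindel\"of subspace.
\end{Theorem}

\begin{proof}
Suppose that $d_\alpha\in D\cap O_\alpha$ for all $\alpha<\omega_1$. By
Lemma~\ref{bdd} there are an integer $n$ and an uncountable $S\subset\omega_1$
such that, whenever $\xi\leq\alpha\in S$, the point $d_\alpha$ belongs to the
closed set
\[
H_\xi=\{(u,v)\in P\times Q: u(\xi)/v(\xi)=z_\xi^m
\text{ for some integer $m$ with }|m|\leq n\}.
\]
So any countably many of the sets $H_\xi$ have a common point in $D$. But each
$(u,v)\in P\times Q$ satisfies $u(\xi)/v(\xi)=-1$ for all large $\xi$, and $-1$
is not a power of $z_\xi$. Hence $\bigcap_{\xi<\omega_1}H_\xi=\emptyset$, and
$D$ is not Lindel\"of.
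\end{proof}

\begin{Remark}
The Alexandroff double $\mathbb D(P)=P\times\{0,1\}$ is Lindel\"of, and its
points $(u,1)$ are isolated. The sets
$\{(w^1_\beta,1)\}\times\{w^{-1}_\gamma\in Q:\gamma>\beta\}$, for
$w^1_\beta\in P$, form a cellular family in $\mathbb D(P)\times Q$. A subspace
meeting all of them projects continuously onto a subspace of $P\times Q$ meeting
every $O_\alpha$. Thus $\mathbb D(P)\times Q$ is not cellular-Lindel\"of.
\end{Remark}

\begin{proof}[Proof of Lemma~\ref{bdd}]
The function $\osc$ is defined from finite sets $L(\alpha,\beta)\subset\alpha$,
for $\alpha\leq\beta<\omega_1$, and functions $e_\beta:\beta\to\omega$. Namely,
$\osc(\alpha,\beta)$ counts the pairs $\zeta<\zeta'$ of consecutive elements of
$L(\alpha,\beta)$ with $e_\alpha(\zeta)\leq e_\beta(\zeta)$ and
$e_\alpha(\zeta')>e_\beta(\zeta')$. We use these basic facts from
\cite[Section 2]{Mo}:
\begin{enumerate}
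\item if $\xi\leq\delta\leq\beta$ and $L(\delta,\beta)$ lies entirely below
$L(\xi,\delta)$, then $L(\xi,\beta)=L(\delta,\beta)\cup L(\xi,\delta)$;
\item for a limit ordinal $\delta$, $\min L(\xi,\delta)\to\delta$ as
$\xi\to\delta$;
\item any two of the $e_\beta$ differ at only finitely many points of their
common domain.
\end{enumerate}

If the lemma fails, let $\delta\leq\min\{\beta,\gamma\}$ be least such that the
differences for $\xi<\delta$ are unbounded. Then $\delta$ is a limit ordinal. By
(2) and (3), for all large enough $\xi<\delta$ the set $L(\xi,\delta)$ lies
above $L(\delta,\beta)\cup L(\delta,\gamma)$, and $e_\beta$ and $e_\gamma$ agree
on it. For such $\xi$, (1) shows that the consecutive pairs in $L(\xi,\delta)$
contribute equally to $\osc(\xi,\beta)$ and $\osc(\xi,\gamma)$, and that the
other pairs contribute at most $|L(\delta,\beta)|$ and $|L(\delta,\gamma)|$,
respectively. So the differences are bounded on a final segment of $\delta$. By
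minimality they are bounded on the rest of $\delta$, a contradiction.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BS} A.~Bella and S.~Spadaro, {\it On the cardinality of almost
discretely Lindel\"of spaces}, Monatsh. Math. {\bf 186} (2018), 345--353.

\bibitem{DS} A.~Dow and R.M.~Stephenson, Jr., {\it Productivity of
cellular-Lindel\"of spaces}, Topology Appl. {\bf 290} (2021); arXiv:2012.02762.

\bibitem{DTZ} H.~Duanmu, F.D.~Tall and L.~Zdomskyy, {\it Productively Lindel\"of
and indestructibly Lindel\"of spaces}, Topology Appl. {\bf 160} (2013),
2443--2453.

\bibitem{Mi} E.~Michael, {\it The product of a normal space and a metric space
need not be normal}, Bull. Amer. Math. Soc. {\bf 69} (1963), 375--376.

\bibitem{Mo} J.T.~Moore, {\it A solution to the L space problem}, J. Amer. Math.
Soc. {\bf 19} (2006), 717--736.

\bibitem{PW} Y.~Peng and L.~Wu, {\it A Lindel\"of topological group with
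non-normal square}, Adv. Math. {\bf 325} (2018), 215--242.

\bibitem{RZ} D.~Repov\v s and L.~Zdomskyy, {\it A new Lindel\"of topological
group}, Topology Appl. {\bf 157} (2010); arXiv:1002.4508.

\bibitem{XS} W.-F.~Xuan and Y.-K.~Song, {\it More on cellular-Lindel\"of
spaces}, Topology Appl. {\bf 266} (2019).

\end{thebibliography}

\end{document}
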